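\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\dist{\mathit{Dist}}
\def\z{\mathbf{0}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\newcommand{\tran}[3]{#1\xrightarrow{#2}#3}
\newcommand{\dia}[1]{\langle #1\rangle}

\begin{document}

\title{Linear Tests Suffice for Distribution-Based Bisimulation Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Rabin's probabilistic automata are compared by linear tests: each word
gives a vector of acceptance probabilities, which is averaged over the
initial distribution. For Segala's nondeterministic automata, Feng and
Zhang defined a distance between distributions in three ways, by
approximate bisimulations, by a modal logic, and as a least fixed point,
and proved that the definitions agree. We give a shorter proof of their
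theorem by showing that this distance is also given by linear tests. The
tests are generated from the labels by complements, convex combinations
and Bellman operators. A single minimax identity then replaces the
continuity lemmas and subsequence arguments of the original proof, and a
single formula for weighted averages replaces its construction of
distinguishing formulae.
\end{abstract}

\section{Introduction}

The probabilistic automata of Rabin~\cite{Rabin63} assign a stochastic
matrix to each input symbol. Multiplying the matrices along a word, and
applying the product to the indicator vector of the final states, gives a
vector of acceptance probabilities. Two initial distributions are
equivalent when each such vector has the same expectation under both. This
linear structure underlies Tzeng's decision algorithm~\cite{Tzeng92} and
the bisimulation on distributions of Doyen, Henzinger and
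Raskin~\cite{DoyenHR08}.

In Segala's automata~\cite{Segala95}, a state may offer several
transitions with the same action, so a distribution may have a continuum
of successors. Feng and Zhang~\cite{FZ14} extended distribution-based
bisimulation to this model. Following the work on state-based metrics, see
e.g.~\cite{DGJP04,AMRS08}, they also introduced a bisimulation distance
$D_b$, a logical distance $D_l$ and a fixed point distance $D_f$. Their
main theorem, which also appears in the extended version~\cite{FSZ15},
states that
\[
  D_b=D_l=D_f
\]
for every discount factor $\gamma\in(0,1]$.

Much of the proof in~\cite{FZ14} deals with limits. It establishes
continuity in turn for transitions, for approximate bisimilarity, for
formulae, and for an auxiliary family of step-bounded bisimulations. It
extracts convergent subsequences of matching transitions, once to show
that the infimum defining $D_b$ is attained and again to show
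$D_b\le D_f$. For $D_b\le D_l$ it selects a distinguishing formula for
each non-matching successor and combines these into a contradiction.
Logical characterizations have since been obtained for a related
distribution-based metric~\cite{DDG15}, and in general coalgebraic and
lattice-theoretic settings~\cite{KM18,WS22,FGHNSW23,BGKM23}. The general
results typically rest on an argument of Stone--Weierstrass type, which
approximates arbitrary nonexpansive predicates by formulae.

In this paper we show that the theorem needs none of these arguments. We
write down a convex set $V$ of vectors, the nondeterministic counterpart
of Rabin's acceptance vectors, and prove that all three distances equal
\[
  \sup_{v\in V}\,(\mu-\nu)v .
\]
A function of this form is automatically a continuous pseudometric. By the
minimax theorem, one step of the fixed point iteration amounts to one
round of generating vectors. Each vector is generated in finitely many
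rounds, so the supremum of the iterates is a fixed point, even without
discounting. Finally, each generating operation can be written in the
logic. The only outside result we use is the separation of two disjoint
convex sets in $\mathbb{R}^m$.

Several ingredients come from earlier work. The closest is the minimax
exchange by which de Alfaro, Majumdar, Raman and Stoelinga~\cite{AMRS08}
identify their ``a priori'' and ``a posteriori'' metrics on Markov
decision processes. It is a form of the classical description of Hausdorff
distance by support functions~\cite{Hormander55}, and Mio~\cite{Mio13}
uses the same duality for upper-expectation bisimilarity. The notions
in~\cite{AMRS08,Mio13} are state-based. Hermanns, Kr\v{c}\'al and
K\v{r}et\'insk\'y~\cite{HKK14} describe an exact bisimilarity on
distributions by linear equations. Our Lemma~\ref{lem:sound} is the
standard soundness induction, as in~\cite{FZ14}. What we add is the
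description of the distribution-based metric by the set $V$, and the proof
of the theorem that results from it.

\emph{Organization of the paper.} Section~\ref{sec:pre} fixes notation and
proves the minimax lemma. Section~\ref{sec:pa} gives the three definitions
and states the theorem, which is proved in Section~\ref{sec:tests}.
Section~\ref{sec:cons} derives some consequences, and
Section~\ref{sec:disc} closes with a discussion.

\section{Preliminaries}\label{sec:pre}

\paragraph{Distributions and tests.}
Let $S$ be a finite set. The probability distributions on $S$ are written
as row vectors, and $\dist(S)$ is the set of all of them. The point mass
at $s$ is $\delta_s$. A \emph{test} is a column vector $v\in[0,1]^S$, so
$\mu v$ is the expectation of $v$ under $\mu$. We write $\one$ for the
all-ones test and $\conv$ for convex hull. A \emph{polytope} is the convex
hull of a nonempty finite set.

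\paragraph{Pseudometrics.}
A set $W$ of tests is \emph{admissible} if it is nonempty, convex, and
closed under the complement $w\mapsto\one-w$. For such a set we define
\[
  d_W(\mu,\nu):=\sup_{w\in W}\,(\mu-\nu)w=\sup_{w\in W}|\mu w-\nu w| ,
\]
where the two suprema agree because $(\mu-\nu)(\one-w)=-(\mu-\nu)w$. The
second form shows that $d_W$ is a pseudometric with values in $[0,1]$. It
is bounded by $\|\mu-\nu\|_1$, and is therefore continuous.

\paragraph{Minimax.}
We need the following form of von Neumann's minimax theorem, and include
its usual proof. Recall that if $C,O\subseteq\mathbb{R}^m$ are nonempty,
convex and disjoint, then some $p\ne0$ satisfies $p\cdot y\le p\cdot z$
for all $y\in C$ and $z\in O$~\cite[Section~11]{Rockafellar70}.

\begin{lemma}\label{lem:minimax}
Let $K\subseteq\mathbb{R}^S$ be a polytope of row vectors and $W$ a
nonempty convex set of tests. Then
\[
  \min_{x\in K}\,\sup_{w\in W}\,xw=\sup_{w\in W}\,\min_{x\in K}\,xw ,
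\]
and in particular the minimum on the left exists.
\end{lemma}
\begin{proof}
Let $K=\conv\{x_1,\dots,x_m\}$ and let $c$ be the right-hand side. Clearly
$\sup_w xw\ge c$ for all $x\in K$. The convex set
$C=\{(x_1w,\dots,x_mw)\mid w\in W\}$ is disjoint from $O=(c,\infty)^m$;
take $p$ as above. Since $O$ is unbounded above in each coordinate, all
$p_i\ge0$, and we may assume $\sum_ip_i=1$. Then $x=\sum_ip_ix_i\in K$
satisfies $xw\le\inf_{z\in O}p\cdot z=c$ for all $w\in W$. \qed
\end{proof}

\section{Probabilistic Automata and Bisimulation Metrics}\label{sec:pa}

The definitions in this section are those of~\cite{FZ14}.

\subsection{Probabilistic Automata}

\begin{definition}[Probabilistic Automata]
A \emph{probabilistic automaton} $\A=(S,Act,\rightarrow,L,\alpha)$ over a
finite set $AP$ of propositions has finite nonempty sets $S$ of states and
$Act$ of actions, a finite set
${\rightarrow}\subseteq S\times Act\times\dist(S)$ of transitions, a
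labeling $L:S\to2^{AP}$, and an initial distribution $\alpha$. It is
\emph{input enabled} if for all $s$ and $a$ there is a transition
$\tran{s}{a}{\rho}$.
\end{definition}

If $\A$ is not input enabled, one adds a state $\bot$ with a fresh label,
and lets every missing action, including those of $\bot$, lead to
$\delta_\bot$. The relations and distances of $\A$ are by definition those
of this extension, restricted to $\dist(S)$. So we lose nothing by
assuming from now on that $\A$ is input enabled.

A distribution moves by letting each state choose a convex combination of
its transitions. Thus the set of $a$-successors of $\mu$ is
\[
  T_a(\mu):=\Big\{\sum_{s\in S}\mu(s)\rho_s \;\Big|\;
  \rho_s\in\conv\{\rho\mid\tran{s}{a}{\rho}\}\text{ for each }s\Big\}.
\]
As a finite sum of polytopes, it is a polytope.

For $A\subseteq AP$, let $\mu(A)$ be the mass of the states with label
$A$. For $\B\subseteq2^{AP}$, the \emph{label test} $\eta_\B$ is the
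indicator vector of $\{s\mid L(s)\in\B\}$. Labels are compared by
\begin{equation}\label{eq:dap}
  d_{AP}(\mu,\nu):=\frac12\sum_{A\subseteq AP}|\mu(A)-\nu(A)|
  =\max_{\B\subseteq 2^{AP}}\,(\mu-\nu)\eta_\B ,
\end{equation}
where the maximum is reached at $\B=\{A\mid\mu(A)>\nu(A)\}$.

\subsection{Three Distances}

Fix a discount factor $\gamma\in(0,1]$.

\begin{definition}[Bisimulation Distance]
An \emph{approximate bisimulation} is a family
$\{R_\epsilon\}_{\epsilon\ge0}$ of symmetric relations on $\dist(S)$ such
that whenever $\mu R_\epsilon\nu$,
\begin{enumerate}
\item $d_{AP}(\mu,\nu)\le\epsilon$, and
\item for all $a\in Act$ and $\mu'\in T_a(\mu)$, some $\nu'\in T_a(\nu)$
  satisfies $\mu'R_{\epsilon/\gamma}\nu'$.
\end{enumerate}
Write $\mu\sim_\epsilon\nu$ if $\mu R_\epsilon\nu$ for some such family,
and let $D_b(\mu,\nu):=\inf\{\epsilon\ge 0\mid\mu\sim_\epsilon\nu\}$.
\end{definition}

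The relation $\sim_0$ is the distribution-based bisimilarity
of~\cite{FZ14}.

\begin{definition}[Logical Distance]
Formulae are given by
\[
  \phi::=\B\ \mid\ \phi\oplus p\ \mid\ \neg\phi\ \mid\
  \textstyle\bigwedge_{i\in I}\phi_i\ \mid\ \dia{a}\phi ,
\]
with $\B\subseteq2^{AP}$, $p\in[0,1]$, $a\in Act$, and $I$ any index set.
They denote functions $\dist(S)\to[0,1]$:
\begin{gather*}
  \B(\mu)=\mu\eta_\B,\qquad
  (\phi\oplus p)(\mu)=\min\{\phi(\mu)+p,1\},\qquad
  (\neg\phi)(\mu)=1-\phi(\mu),\\
  \big({\textstyle\bigwedge_{i\in I}}\phi_i\big)(\mu)
     =\inf_{i\in I}\phi_i(\mu),\qquad
  (\dia{a}\phi)(\mu)=\gamma\sup_{\mu'\in T_a(\mu)}\phi(\mu').
\end{gather*}
Let $D_l(\mu,\nu):=\sup_\phi|\phi(\mu)-\phi(\nu)|$.
\end{definition}

\begin{definition}[Fixed Point Distance]
For a symmetric function $d:\dist(S)^2\to[0,1]$, let
\begin{align*}
  H_a(d)(\mu,\nu)&:=\gamma\sup_{\mu'\in T_a(\mu)}\
     \inf_{\nu'\in T_a(\nu)}d(\mu',\nu'),\\
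  F(d)(\mu,\nu)&:=\max_{a\in Act}\,\max\big\{d_{AP}(\mu,\nu),\
     H_a(d)(\mu,\nu),\ H_a(d)(\nu,\mu)\big\}.
\end{align*}
Let $D_f:=\sup_{n\ge0}F^n(\z)$ pointwise, where $\z$ is the zero function.
\end{definition}

In~\cite{FZ14}, $D_f$ is described both by this supremum and as the least
fixed point of $F$ among continuous pseudometrics. We include the
agreement of the two descriptions in the statement below, which covers
Theorems~2--5 and Corollary~1 of that paper.

\begin{theorem}[Feng and Zhang]\label{thm:main}
For every probabilistic automaton and every $\gamma\in(0,1]$,
\[
  D_b=D_l=D_f .
\]
This function is a continuous pseudometric and is the least fixed point of
$F$. Moreover, $\mu\sim_\epsilon\nu$ if and only if
$D_b(\mu,\nu)\le\epsilon$. In particular, the infimum defining $D_b$ is
attained, and $D_b$ vanishes exactly on bisimilar pairs.
\end{theorem}

\section{A Test-Based Approach}\label{sec:tests}

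For $a\in Act$, the \emph{Bellman operator} $P_a$ sends a test $v$ to the
test
\[
  P_a(v)(s):=\gamma\max\{\rho v\mid\tran{s}{a}{\rho}\}.
\]
In the definition of $T_a(\mu)$ the $\rho_s$ are chosen independently, so
an expectation can be maximized state by state:
\begin{equation}\label{eq:bellman}
  \gamma\max_{\mu'\in T_a(\mu)}\mu'v=\mu P_a(v).
\end{equation}
The point is that the right-hand side is again linear in $\mu$, although
$P_a$ need not be linear in $v$.

\begin{definition}[Generated Tests]
For an admissible set $W$, let $W^+$ be the admissible set
\[
  W^+:=\conv\big\{\eta_\B,\ P_a(w),\ \one-P_a(w)\;\big|\;
  \B\subseteq2^{AP},\ a\in Act,\ w\in W\big\}.
\]
Let $V_0:=\{c\one\mid c\in[0,1]\}$, $V_{n+1}:=V_n^+$, and
$V:=\bigcup_{n\ge0}V_n$.
\end{definition}

The zero vector and $\one$ are label tests, so $V_0\subseteq V_1$. Since
$W\mapsto W^+$ is monotone, the $V_n$ increase, and $V$ is admissible. A
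convex combination has finitely many terms, so each element of $V^+$ lies
in some $V_n^+$. Hence
\begin{equation}\label{eq:closed}
  V^+=V .
\end{equation}

\subsection{Tests and the Fixed Point}

The next lemma is the main step. It says that $F$ performs one round of
generating tests.

\begin{lemma}\label{lem:step}
If $W$ is admissible, then $F(d_W)=d_{W^+}$, and the infima in the
definition of $H_a(d_W)$ are attained.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:minimax} for the polytope $K=\mu'-T_a(\nu)$, followed by
Eq.~\eqref{eq:bellman}, gives
\[
  \gamma\min_{\nu'\in T_a(\nu)}d_W(\mu',\nu')
  =\gamma\sup_{w\in W}\ \min_{\nu'\in T_a(\nu)}(\mu'-\nu')w
  =\sup_{w\in W}\big(\gamma\mu'w-\nu P_a(w)\big).
\]
Take the supremum over $\mu'\in T_a(\mu)$, exchange the two suprema, and
use Eq.~\eqref{eq:bellman} again:
\begin{equation}\label{eq:H}
  H_a(d_W)(\mu,\nu)=\sup_{w\in W}\,(\mu-\nu)P_a(w).
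\end{equation}
Swapping $\mu$ and $\nu$ gives
$H_a(d_W)(\nu,\mu)=\sup_{w\in W}(\mu-\nu)(\one-P_a(w))$. Together with
Eq.~\eqref{eq:dap}, this shows that $F(d_W)(\mu,\nu)$ is the supremum of
the linear function $v\mapsto(\mu-\nu)v$ over the generators of $W^+$.
Passing to their convex hull does not change the supremum. \qed
\end{proof}

\subsection{Tests and the Modal Logic}

Call a test $v$ \emph{definable} if some formula $\phi$ satisfies
$\phi(\mu)=\mu v$ for all $\mu$.

\begin{lemma}\label{lem:definable}
Every test in $V$ is definable. Hence $d_V\le D_l$.
\end{lemma}
\begin{proof}
The formula $\B$ defines $\eta_\B$. If $\phi$ defines $v$, then $\neg\phi$
defines $\one-v$, and $\dia{a}\phi$ defines $P_a(v)$ by
Eq.~\eqref{eq:bellman}. It remains to treat convex combinations. For
$x,y,\lambda\in[0,1]$ we have
\begin{equation}\label{eq:avg}
  \lambda x+(1-\lambda)y
  =\min_{t\in[-1,1]}\max\{x+(1-\lambda)t,\ y-\lambda t\}.
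\end{equation}
Indeed, for every $t$ the left-hand side is the average of the two entries
with weights $\lambda$ and $1-\lambda$, and the entries coincide at
$t=y-x$. Truncation to $[0,1]$ is monotone and fixes the left-hand side,
so Eq.~\eqref{eq:avg} remains true when both entries are truncated.

Maxima are expressed by $\phi\vee\psi:=\neg(\neg\phi\wedge\neg\psi)$, and
truncated negative shifts by $\phi\oplus(-p):=\neg((\neg\phi)\oplus p)$
for $p\in(0,1]$. So if $\phi$ and $\psi$ define $v$ and $w$, then
\begin{equation}\label{eq:formula}
  \bigwedge_{t\in[-1,1]}
  \Big(\big(\phi\oplus(1-\lambda)t\big)\vee
       \big(\psi\oplus(-\lambda t)\big)\Big)
\end{equation}
defines $\lambda v+(1-\lambda)w$. \qed
\end{proof}

\begin{lemma}\label{lem:sound}
If $\mu\sim_\epsilon\nu$, then $D_l(\mu,\nu)\le\epsilon$.
\end{lemma}
\begin{proof}
Fix an approximate bisimulation $\{R_\epsilon\}$. We show by induction on
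$\phi$, for all $\epsilon,\mu,\nu$ at once, that $\mu R_\epsilon\nu$
implies $|\phi(\mu)-\phi(\nu)|\le\epsilon$. For $\B$ this follows from
Eq.~\eqref{eq:dap}. Truncated shifts, negations and infima preserve the
bound. For $\dia{a}\phi$, match a given $\mu'\in T_a(\mu)$ with
$\nu'\in T_a(\nu)$ such that $\mu'R_{\epsilon/\gamma}\nu'$. By induction,
\[
  \gamma\phi(\mu')\le\gamma\phi(\nu')+\epsilon
  \le(\dia{a}\phi)(\nu)+\epsilon .
\]
Now take the supremum over $\mu'$, and use the symmetry of $R_\epsilon$.
\qed
\end{proof}

\subsection{Coincidence of the Metrics}

We now combine the lemmas, and show that all three distances equal $d_V$.

\begin{proof}[of Theorem~\ref{thm:main}]
Since $d_{V_0}=\z$, Lemma~\ref{lem:step} gives $F^n(\z)=d_{V_n}$ for all
$n$. Hence $D_f=d_V$, which is a continuous pseudometric. By
Lemma~\ref{lem:step} and Eq.~\eqref{eq:closed},
\[
  F(d_V)=d_{V^+}=d_V .
\]
As $F$ is monotone, every fixed point lies above all $F^n(\z)$. So $d_V$
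is the least fixed point, among all symmetric functions into $[0,1]$ and
thus also among continuous pseudometrics.

Suppose $d_V(\mu,\nu)\le\epsilon$. The fixed point equation gives
$d_{AP}(\mu,\nu)\le\epsilon$ and $H_a(d_V)(\mu,\nu)\le\epsilon$ for every
$a$. The infima in $H_a(d_V)$ are attained, so each $\mu'\in T_a(\mu)$ has
some $\nu'\in T_a(\nu)$ with $d_V(\mu',\nu')\le\epsilon/\gamma$. Thus the
relations $\{(\mu,\nu)\mid d_V(\mu,\nu)\le\epsilon\}$ form an approximate
bisimulation. This is the first of the implications
\[
  d_V(\mu,\nu)\le\epsilon
  \ \Longrightarrow\ \mu\sim_\epsilon\nu
  \ \Longrightarrow\ D_l(\mu,\nu)\le\epsilon
  \ \Longrightarrow\ d_V(\mu,\nu)\le\epsilon ,
\]
and the other two are Lemmas~\ref{lem:sound} and~\ref{lem:definable}. The
three conditions are therefore equivalent for every $\epsilon\ge0$. This
gives $D_b=D_l=d_V$ and the remaining claims. \qed
\end{proof}

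The following example shows that the convex hull in the definition of $V$
cannot be omitted.

\begin{example}
Take a single action $a$, absorbing states $x,y,z$ with three different
labels, and states $s,t$ sharing a fourth label. Both $s$ and $t$ have
transitions to $\delta_x$ and to $\frac12\delta_y+\frac12\delta_z$, and
$t$ has a further transition to $\frac12\delta_x+\frac12\delta_y$. Then
$P_a(v)(s)\ne P_a(v)(t)$ exactly when $v(y)>v(x)>v(z)$. A test built from
label tests by complements and $P_a$ alone takes at most two values on
$\{x,y,z\}$, so no such test separates $s$ from $t$. However, the average
$v$ of $\eta_{\{L(y)\}}$ and $\eta_{\{L(x),L(y)\}}$ has
$P_a(v)(s)=\gamma/2$ and $P_a(v)(t)=3\gamma/4$. Hence
$D_b(\delta_s,\delta_t)\ge\gamma/4$.
\end{example}

\section{Consequences}\label{sec:cons}

The formula $D_b=d_V$ also gives short proofs of the other results
of~\cite{FZ14} about the metric.

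\subsection{Properties of the Relations and the Logic}

The first item below is a step towards the main theorem in~\cite{FZ14}.
Here it comes afterwards.

\begin{corollary}
\begin{enumerate}
\item Each $\sim_\epsilon$ is a convex and closed subset of $\dist(S)^2$.
\item Allowing only finite conjunctions does not change $D_l$.
\end{enumerate}
\end{corollary}
\begin{proof}
The relation $\sim_\epsilon$ is defined by the linear inequalities
$(\mu-\nu)v\le\epsilon$ for $v\in V$, which proves item~1. For item~2,
restrict $t$ in formula~\eqref{eq:formula} to a finite set that comes
within $\theta$ of every point of $[-1,1]$. This changes the value of the
formula by at most $\theta$. No connective increases uniform errors, so
the induction in Lemma~\ref{lem:definable} shows that for every $v\in V$,
the function $\mu\mapsto\mu v$ is a uniform limit of finite formulae. The
distance they induce therefore lies between $d_V$ and $D_l$. \qed
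\end{proof}

\subsection{Comparison with State-Based Metrics}

A pseudometric $d:S^2\to[0,1]$ is lifted to distributions by
$\hat d(\mu,\nu):=\min_\omega\sum_{s,t}\omega(s,t)d(s,t)$, where $\omega$
ranges over the distributions on $S^2$ with marginals $\mu$ and $\nu$. The
state-based metric of~\cite{AMRS08}, in the form used in~\cite{FZ14}, is
the least $d$ satisfying the hypotheses of the next proposition.

\begin{proposition}
Suppose that $d(s,t)=1$ whenever $L(s)\ne L(t)$, and that
$H_a(\hat d)(\delta_s,\delta_t)\le d(s,t)$ for all $a,s,t$. Then
$D_b\le\hat d$.
\end{proposition}
\begin{proof}
Let $U$ be the admissible set of tests $v$ with $v(s)-v(t)\le d(s,t)$ for
all $s,t$. It contains $V_0$ and the label tests. Since
$(\mu-\nu)v=\sum_{s,t}\omega(s,t)(v(s)-v(t))$ for each $\omega$ as above,
we have $d_U\le\hat d$. For $v\in U$, Eq.~\eqref{eq:H} then gives
\[
  P_a(v)(s)-P_a(v)(t)\le H_a(d_U)(\delta_s,\delta_t)\le d(s,t).
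\]
So $U^+\subseteq U$. Hence $V\subseteq U$ and $D_b=d_V\le d_U\le\hat d$.
\qed
\end{proof}

\subsection{Comparison with Rabin's Automata}

In a \emph{reactive} automaton, each state has exactly one transition for
each action, and each label is $\emptyset$ or $AP$. Let $M(u)$ be the
product of the transition matrices along a word $u$, and let
$\eta=\eta_{\{AP\}}$. Then $\mu M(u)\eta$ is the probability of accepting
$u$ from $\mu$. Two reactive automata with the same actions are compared
in their disjoint union.

\begin{proposition}
For a reactive automaton and $\gamma=1$,
\[
  D_b(\mu,\nu)=\sup_{u\in Act^*}|\mu M(u)\eta-\nu M(u)\eta| .
\]
\end{proposition}
\begin{proof}
Here $P_a(v)=M(a)v$ is linear and fixes $\one$. By induction, $V_n$ is the
convex hull of $V_0$ and the tests $M(u)\eta$ and $\one-M(u)\eta$ with
$|u|<n$. Now apply $D_b=d_V$. \qed
\end{proof}

\section{Discussion and Future Work}\label{sec:disc}

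We have derived the theorem of Feng and Zhang from the identity
$F(d_W)=d_{W^+}$ and the definability of weighted averages. The proof also
makes the link between Rabin's and Segala's models explicit. In both, the
distance is a supremum of differences of expectations. Nondeterminism
replaces the transition matrices by Bellman operators, and requires tests
to be mixed between steps.

Every test in $V$ certifies a lower bound on $D_b$, and every admissible
$W$ with $W^+\subseteq W$ certifies the upper bound $d_W$. A natural next
question is for which automata polytopes $W$ give arbitrarily good upper
bounds when $\gamma=1$.

\end{document}
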